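# Two letters, one window, two disjunctions: minimal undecidable fragments of Ensemble Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that satisfiability in Ensemble Logic over ℕ is undecidable for positive formulas with two existential lengths over thirteen letters. We prove undecidability with two letters, one occurrence of bounded universality, two occurrences of disjunction, and two variables that each occur exactly twice. The formula is fixed except for a conjunct prescribing finitely many letters. Within a class that contains both Zhang's formulas and ours, lowering any one of these numbers gives decidability. We also prove a decidability dichotomy for windows whose bodies are conjunctions of Boolean constraints.

## 1. Definitions and results

A *term* is an expression $c+k_1\xi_1+\dots+k_r\xi_r$ with $c,k_i\in\mathbb N$. The variables $\xi_i$ range over the positive integers. Formulas are built from letters by $\wedge$, $\vee$, *displacement* $\varphi_u$ and *bounded universality* (or *box*) $\Box_t\varphi$, where $u,t$ are terms and $t\ne0$. At position $i$ of an ω-word $\sigma$:

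- a letter $a$ holds if $\sigma[i]=a$;
- $\varphi_u$ holds if $\varphi$ holds at $i+u$;
- $\Box_t\varphi$ holds if $\varphi$ holds at every position in $[i,i+t)$.

A *sentence* is a closed formula $\exists\xi_1\cdots\exists\xi_r\,\Psi$ with $\Psi$ as above. It is *satisfiable* if it holds at position $0$ of some ω-word. Satisfiability is in $\Sigma^0_1$, since for given values of the variables only a finite prefix matters.

A variable is *shared* if it occurs in more than one subscript. A *pattern* is a conjunction of letters displaced by constants. A sentence is *tabular* if at most one variable occurs in the operands of its boxes. The subscripts of outermost boxes are unrestricted.

### Previous results

The main theorem of Zhang [Z] states that satisfiability of sentences $\exists N\exists n\,\Psi$ over thirteen letters is undecidable. Its propositional version uses four atomic propositions. Zhang's sentences are tabular and have nested boxes. Their numbers of boxes, disjunctions and variable occurrences grow with the input.

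Zhang also proves that satisfiability is decidable for sentences with one variable, and for sentences without $\vee$. Droste and Zhang [DZ] show that it is NP-complete without boxes.

Gambhir [G] recently proved that satisfiability of finite conjunctions of word equations and length equalities is undecidable over $\{0,1\}$, with variables ranging over possibly empty words. A direct translation gives undecidability for sentences over two letters, but with many variables and boxes.

### New results

**Theorem 1.** There are a number $H$ and patterns $\delta,\varepsilon,\zeta$ over $\{a,b\}$ for which the following problem is $\Sigma^0_1$-complete: given a pattern $\alpha$ over $\{a,b\}$, decide whether
$$\Phi(\alpha)=\exists N\,\exists n\,\Bigl(\alpha\wedge\zeta_n\wedge\Box_{N+n}\bigl(a\vee b_H\vee(\delta\wedge\varepsilon_N)\bigr)\Bigr)$$
is satisfiable.

In particular, one atomic proposition suffices.

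**Theorem 2.** Over any finite alphabet, and with any number of variables, satisfiability is decidable for

(a) sentences with at most one shared variable;

(b) tabular sentences with at most one occurrence of $\vee$.

**Corollary.** Consider the tabular sentences with at most $\ell$ letters, $v$ variables, $o$ occurrences of variables in subscripts, $w$ boxes and $d$ occurrences of $\vee$. Their satisfiability problem is undecidable if and only if
$$\ell\ge2,\qquad v\ge2,\qquad o\ge4,\qquad w\ge1,\qquad d\ge2 .$$

*Proof.* Sufficiency is Theorem 1. Over one letter every sentence is satisfiable. The case $w=0$ is [DZ]. If $v\le1$ or $o\le3$, apply Theorem 2(a). If $d\le1$, apply Theorem 2(b). ∎

The first four bounds are optimal for all sentences, tabular or not. I do not know whether a single $\vee$ can give undecidability for non-tabular sentences.

Zhang [Z, Section 9, Problem 5] asks which restrictions on the operands of boxes give decidability. We answer this for conjunctions of Boolean constraints. Identify $a$ with $0$ and $b$ with $1$, and let $\Gamma$ be a finite set of Boolean relations.

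For $\rho\in\Gamma$ and terms $u_i$, the *constraint* $\rho(u_1,\dots,u_r)$ is the formula saying that the letters at displacements $u_1,\dots,u_r$ form a tuple of $\rho$. The matrix of a *Γ-sentence* is a conjunction of displaced letters and boxes, and each box operand is a conjunction of displaced letters and constraints.

Call $\Gamma$ *one-signed* if all its relations are conjunctions of literals and positive clauses, or all are conjunctions of literals and negative clauses.

**Theorem 3.** If $\Gamma$ is one-signed, satisfiability of Γ-sentences is decidable. Otherwise it is undecidable, already with two variables and one box.

The undecidable half of Theorem 3 uses [G] in general. For $\Gamma=\{\le\}$, where the box contains only implications $b_u\to b_v$, we give a proof independent of [G]. Theorems 1 and 2 do not use [G].

Notation introduced below is local to its section.

## 2. Proof of Theorem 1

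As in [Z], displacement by $N$ relates consecutive rows of a table. The new difficulty is that the box can impose only one rule, at every position: each occurrence of $b\wedge a_H$ triggers the same fixed pattern. Nondeterministic choice will come from the fact that, on a residue class modulo $H$, such an occurrence must lie somewhere between any $b$ and a later $a$.

### 2.1 Tiles

We begin with a version of the standard encoding of Turing machines by tiles. Let the tiles be $0,\dots,k-1$, with binary relations $\mathrm{Hor},\mathrm{Ver}$ and a subset $\mathrm{Fin}$. Given a finite tile sequence $u$ and $W\ge1$, call a finite or infinite sequence $\tau_0\tau_1\cdots$ *$W$-correct* if:

- $\tau_c=u_c$ whenever both are defined;
- $(\tau_{c-1},\tau_c)\in\mathrm{Hor}$ for $c\ge1$;
- $(\tau_{c-W},\tau_c)\in\mathrm{Ver}$ for $c\ge W$.

**Lemma 1.** There are a fixed tile system, a $\Sigma^0_1$-complete set $\mathcal K$ and a computable map $w\mapsto u$ such that:

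(i) if $w\in\mathcal K$, then for some $W$ there is an infinite $W$-correct sequence containing a tile of Fin;

(ii) if some $W$-correct sequence with more than $W$ terms contains a tile of Fin, then $w\in\mathcal K$.

*Proof.* Take a deterministic Turing machine with a one-way infinite tape whose halting set $\mathcal K\subseteq\{0,1\}^+$ is $\Sigma^0_1$-complete. Assume that it never moves off the left end and that halting configurations repeat forever.

A *symbol* is a tape symbol, a pair (state, tape symbol), or $\#$. Let $f(x,y,z)$ be the next content of a square containing $y$ with neighbours $x,z$. A neighbour $\#$ acts as a square without a head, and $f(x,\#,z)=\#$.

Let $y_0\cdots y_{W-1}$ be $\#$ followed by the initial configuration on $w$, padded with blanks. Let $y_{-1}$ be blank, and put
$$y_{c+W}=f(y_{c-1},y_c,y_{c+1})\qquad(c\ge0).\tag{1}$$
This lists the successive configurations until the head runs into a $\#$, after which there is no head. So a halting state appears only if $w\in\mathcal K$. If $w\in\mathcal K$, it appears for all large $W$.

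A tile is a tuple $(x,y,z,\phi)$ of three symbols and a *phase* $\phi\in\{0,1,2,3\}$. It is in Fin if $y$ carries the halting state. The pair of tiles $(x,y,z,\phi),(x',y',z',\phi')$ is

- in Hor if $x'=y$, $y'=z$, $\phi\phi'\in\{01,11,12,23,33\}$, and $y'$ is blank whenever $y$ is blank and $\phi'=1$;
- in Ver if $y'=f(x,y,z)$, and $\phi=0$ implies $\phi'=2$.

Let $u$ consist of the tiles $(y_{c-1},y_c,y_{c+1},\min(c,1))$ for $0\le c\le|w|+1$, computed with any $W\ge|w|+3$.

For (i), take $W$ large and use the triples $(y_{c-1},y_c,y_{c+1})$ with phases $0\,1^{W-1}\,2\,3^\omega$.

For (ii), Ver gives $\tau_W$ phase 2. By Hor the phases therefore begin $0\,1^{W-1}\,2$, and $W\ge|w|+2$ because $u$ has no tile of phase 2. The last tile of $u$ has a blank middle symbol. Hence the first $W$ middle symbols are $\#$ and the padded initial configuration. The middle symbols satisfy (1), so $w\in\mathcal K$. ∎

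### 2.2 Tracks and a mask

Put $R=4095$ and $H=16R$. For $0\le s<H$, write $\langle s,t\rangle=s+tH$ for the position on *track* $s$ at *time* $t$. The seven *main tracks* are the numbers $4^i-1$ for $0\le i\le6$:
$$P=0,\quad Q=3,\quad Q'=15,\quad D=63,\quad C=255,\quad S=1023,\quad P'=R.$$
Uniqueness of base-4 expansions and $3R<H$ give the usual Sidon-type property:

**(S)** A sum of two main tracks, taken modulo $H$, determines its summands as a multiset. So does a sum of three.

The tracks $P,Q,P',Q'$ will form a clock. Track $D$ chooses tiles, track $C$ chooses tests, and the two choices are compared on track $S$.

Put $K=3k+1$, $B=2K+1$, $V=kB$, $L=4V$ and $\Pi=LH$. *Cell* $c$ consists of the positions in $[c\Pi,(c+1)\Pi)$, that is, of the times in $[cL,(c+1)L)$. For each tile $\tau$ define
$$A_\tau=\{0,K,1+\tau\}\cup\{1+k+\tau':(\tau',\tau)\in\mathrm{Hor}\}\cup\{1+2k+\tau':(\tau',\tau)\in\mathrm{Ver}\}.$$
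Then $A_\tau\subseteq[0,K]$. Define the *mask* $M=\bigcup_\tau(\tau B+A_\tau)\subseteq[0,V)$.

**(M)** If $\{0,K\}\subseteq G\subseteq[0,K]$ and $d+G\subseteq M$, then $G\subseteq A_\tau$ for some $\tau$.

Indeed, distinct blocks $[\tau B,\tau B+K]$ are more than $K$ apart. So $d$ and $d+K$ lie in one block, which forces $d=\tau B$.

For a tile sequence and a width $W$, put
$$G_c=\{0,\ K,\ 1+\tau_c,\ 1+k+\tau_{c-1},\ 1+2k+\tau_{c-W}\},$$
omitting entries with a negative index. Then $G_c\subseteq A_\tau$ holds exactly when $\tau=\tau_c$ and the Hor and Ver conditions at $c$ hold.

### 2.3 The patterns

An *event* is a position $x$ with $\sigma[x]=b$ and $\sigma[x+H]=a$. The box in $\Phi(\alpha)$ says that every event $x<N+n$ *fires*: $\delta$ holds at $x$, and $\varepsilon$ holds at $x+N$. We say that the event *writes* the letters so required.

For distinct main tracks $i,j$, the *rule* $i\to j$ with letter $\ell$ and delay $t\ge1$ is the conjunct $\ell_{tH+j-i}$. Evaluated at $\langle i,t_0\rangle$, it requires $\ell$ at $\langle j,t_0+t\rangle$.

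The pattern $\delta$ contains the following rules.

| | Tracks | Letter | Delays |
|---|---|---|---|
| 1 | $P\to P'$, $P\to Q'$, $P'\to P$, $P'\to Q$ | $b$ | $L+t$ for $0\le t<L$, $t\ne1$ |
| 2 | $Q\to P'$, $Q\to Q'$, $Q'\to P$, $Q'\to Q$ | $a$ | $L+1$ |
| 3 | $P\to D$, $P\to C$ | $b$ | $L$ |
| 4 | $Q\to D$ | $a$ | $L+k$ |
| 5 | $Q\to C$ | $a$ | $L+V+1$ |
| 6 | $Q\to S$ | $a$ | $2V$ and $2V+K$ |
| 7 | $D\to S$ | $a$ | $2V+1$ and $L+2V+1+k$ |
| 8 | $C\to S$ | $b$ | $V+e$ for $e\in[0,2V)\setminus M$ |

Its remaining conjuncts are the *extra conjuncts* $b_{tH+3R}$ and $b_{tH+13R}$ for $L\le t<2L$.

The pattern $\varepsilon$ consists of the extra conjuncts $a_z$ for $4R<z<12R$, and two rules.

| | Tracks | Letter | Delay |
|---|---|---|---|
| 9 | $Q\to P$ | $a$ | $1$ |
| 10 | $D\to S$ | $a$ | $2V+1+2k$ |

The pattern $\zeta$ requires $a$ at $H$, requires $a$ at every $z$ with $4R<z<13R$, and requires $b$ at $\langle S,2V+1+k+\tau\rangle$ for every tile $\tau\notin\mathrm{Fin}$.

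The *frame* of cell $c$ is the following prescription of letters.

- Each of the four clock tracks has $a$ at time $cL+1$ and $b$ at all other times of the cell.
- The letter $b$ is at $\langle D,cL\rangle$ and $\langle C,cL\rangle$.
- The letter $a$ is at $\langle D,cL+k\rangle$ and $\langle C,cL+V+1\rangle$.
- Tracks $4R$ and $13R$ carry $b$ throughout the cell.

Finally, $\alpha$ prescribes the frame of cell 0 and an event at $\langle D,cL+u_c\rangle$ for each $c<|u|$. Only $\alpha$ depends on $w$.

### 2.4 If $\Phi(\alpha)$ is satisfiable, then $w\in\mathcal K$

Fix a model and witnesses $N,n$, and put $T=N+n$.

*Frames.* The frame of cell $c$ has events at time $cL$ on all four clock tracks. If $c\Pi+R<T$, they all fire. Rules 1–5 and the extra conjuncts of $\delta$ then write the frame of cell $c+1$. Here track $4R$ is written from $P'$ and track $13R$ from $P$. By induction, the frames are respected at all positions below $T+\Pi-R$.

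*Alignment.* Suppose that $0\le x\le T$, and that the letter is $a$ at $x+H$ and throughout the open interval $(x+4R,x+13R)$. We claim that $\Pi\mid x$.

All these positions are below $T+\Pi-R$. The positions on tracks $4R$ and $13R$ are $4R,13R,20R,29R,\dots$, with consecutive distances alternating between $9R$ and $7R$. The open interval contains none of them, so $H\mid x$. Thus $x+H$ is on track $P$. It carries $a$, so its time is $1$ modulo $L$. This proves the claim.

By $\zeta_n$, the claim applies to $x=n$. So $n=m\Pi$ with $m\ge1$, and the clock events of cell 0 fire. Through $\varepsilon_N$, the events at $0$ and $R$ together write $a$ throughout $(N+4R,N+13R)$. The event at $Q$ writes $a$ at $N+H$ by rule 9. The claim gives $N=W\Pi$ with $W\ge1$. Hence every event in a cell $c<W+m$ fires.

*Tiles.* Let $c<W+m$. The frame forces an event at $\langle D,cL+\tau_c\rangle$ for some $0\le\tau_c<k$. It also forces an event at $\langle C,cL+v_c\rangle$ for some $0\le v_c\le V$. Choose such events, taking $\tau_c=u_c$ when $c<|u|$.

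Rules 6, 7 and 10 write $a$ at $\langle S,cL+2V+g\rangle$ for every $g\in G_c$. Rule 8 writes $b$ at $\langle S,cL+v_c+V+e\rangle$ for every $e\in[0,2V)\setminus M$. Since $V-v_c+g\in[0,2V)$, consistency requires
$$(V-v_c)+G_c\subseteq M.$$
By (M), the sequence $\tau_0\cdots\tau_{W+m-1}$ is $W$-correct.

Rule 7 writes $a$ at $\langle S,mL+2V+1+k+\tau_{m-1}\rangle$, so $\zeta_n$ forces $\tau_{m-1}\in\mathrm{Fin}$. Lemma 1(ii) gives $w\in\mathcal K$.

### 2.5 If $w\in\mathcal K$, then $\Phi(\alpha)$ is satisfiable

Take an infinite $W$-correct sequence and $m\ge1$ with $\tau_{m-1}\in\mathrm{Fin}$. Put $N=W\Pi$, $n=m\Pi$ and $v_c=V-\tau_cB$. In each cell $c$, fill the main tracks as follows.

- The clock tracks follow the frame.
- Track $D$ has $b$ up to and including time $cL+\tau_c$, and $a$ afterwards.
- Track $C$ has $b$ up to and including time $cL+v_c$, and $a$ afterwards.
- Track $S$ has $a$ exactly at the times $cL+2V+G_c$.

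Every other track will be constant, so all events lie on main tracks.

A rule $i\to j$ *misfires* when it is applied at an event on a main track $p\ne i$. Since $H\mid N$, it then writes on track $p+j-i\bmod H$, whether it belongs to $\delta$ or to $\varepsilon$. This track is not a main track $q$: otherwise $p+j\equiv q+i$, and (S) would give $i\in\{p,j\}$.

Suppose that a $b$-rule $i\to j$ misfiring from $p$ and an $a$-rule $i'\to j'$ misfiring from $p'$ write on the same track. Then
$$p+j+i'\equiv p'+j'+i\pmod H,$$
so $i\in\{p,j,i'\}$ by (S), and hence $i=i'$. This is impossible, because the $b$-rules have sources $P,P',C$ and the $a$-rules have sources $Q,Q',D$.

Misfires write only on tracks in $[0,2R]\cup[15R,16R)$. The extra conjuncts of $\delta$ write $b$ only on tracks in $[3R,4R]\cup[13R,14R]$. Those of $\varepsilon$ write $a$ only on tracks in $(4R,13R)$. These three sets are disjoint.

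Fill with $b$ the tracks in $[3R,4R]\cup[13R,14R]$ and the tracks hit by misfiring $b$-rules. Fill all remaining non-main tracks with $a$. All misfires and extra conjuncts are now satisfied, and all frames hold.

It remains to check each rule at the events on its own source track. In cell $c$, each clock track has its only event at time $cL$. Tracks $D$ and $C$ have their only events at times $cL+\tau_c$ and $cL+v_c$.

- Rules 1–5 and 9 write letters of the frames.
- Rules 6, 7 and 10 write the $a$'s that we placed on $S$.
- Rule 8 writes $b$ at the times $cL+2V-\tau_cB+e$ for $e\in[0,2V)\setminus M$. These times lie in cell $c$. The $a$'s of track $S$ in that cell correspond to $e\in\tau_cB+G_c\subseteq M$, so there is no conflict.

Thus the box holds. The pattern $\alpha$ holds because $\tau$ begins with $u$. Finally, $\zeta_n$ holds because the frames hold, the tracks in $(4R,13R)$ carry $a$, and $\tau_{m-1}\in\mathrm{Fin}$. ∎

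## 3. Proof of Theorem 2

### 3.1 At most one shared variable

Let $N$ be the shared variable, adding a dummy variable if there is none. Shrinking a window preserves truth. So an unshared variable in the subscript of a box may be replaced by $1$.

Let $d_1,\dots,d_r$ be the occurrences of displacements whose subscripts contain unshared variables, listed with outer ones before inner ones. Let $\Psi^1$ be the matrix with all unshared variables set to 1. We can compute $K$ such that the evaluation of $\Psi^1$ at 0 inspects only positions below $KN$.

For arbitrary values of the unshared variables, let $e_j\ge0$ be the total increase, compared with $\Psi^1$, of the displacements on the branch from the root down to and including $d_j$. Put $e_0=0$.

Consider a letter occurrence whose nearest enclosing listed displacement is $d_j$, with $j=0$ if there is none. It is evaluated exactly $e_j$ positions further right than in $\Psi^1$. Therefore the truth of $\Psi$ is a function of $N$ and of the factors of $\sigma$ on the intervals $[e_j,e_j+KN)$, for $0\le j\le r$. This function does not depend on the unshared variables.

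If these intervals are disjoint, the factors can be chosen independently. So if $\Psi$ has a model for a given $N$, it has one for every choice of unshared values that makes the intervals disjoint.

For $j=1,\dots,r$ in turn, replace one unshared variable of $d_j$ by $1+\lambda_jKN$ and its other unshared variables by 1. Choose the constant $\lambda_j$ large enough that $e_j\ge e_{j-1}+KN$. The result is an equisatisfiable sentence with one variable, and [Z] decides its satisfiability. ∎

### 3.2 Tabular sentences with one disjunction

Let $\mathrm{PA}[N]$ be Presburger arithmetic extended by multiplication by one parameter $N$. It is decidable whether a formula of $\mathrm{PA}[N]$ is satisfiable for some value of $N$ [BGW; see also MS]. We reduce to this problem.

Displacements and boxes distribute over $\wedge$ and commute with each other, and $\Box_s\Box_t$ is a box of length $s+t-1$. Hence a formula without $\vee$ prescribes letters on finitely many nonempty intervals with affine endpoints.

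Sentences without $\vee$ are handled by [Z]. If the only $\vee$ lies under no box, the sentence splits into two such sentences. Otherwise its matrix is equivalent to
$$\alpha\wedge\bigl(\Box_t(\beta\vee\gamma)\bigr)_u ,$$
where $\alpha,\beta,\gamma$ have no $\vee$, the expressions $t,u$ are affine, and $\beta,\gamma$ contain no variable other than $N$.

**Reduction to reachability.** For $0\le i<t$, introduce a bit $X_i$. The value 1 demands $\beta$ at $u+i$, and the value 0 demands $\gamma$ there. A model exists exactly when the bits can be chosen so that these demands and $\alpha$ never put different letters at one position. This amounts to:

- consistency of $\alpha$, which is a Presburger condition;
- a Presburger-definable set of unit clauses, excluding conflicts with $\alpha$;
- the clauses $\neg(X_i=s\wedge X_j=s')$ for $j-i\in D_{ss'}$.

Each $D_{ss'}$ is a finite union of nonempty intervals with endpoints affine in $N$, and $D_{s's}=-D_{ss'}$.

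The implication graph of the binary clauses has vertices $(i,s)$, with *position* $0\le i<t$ and *sign* $s$. It has an edge $(i,s)\to(j,1-s')$ whenever $j-i\in D_{ss'}$.

By the usual 2-SAT criterion [APT], the clauses are unsatisfiable exactly when either some $(i,0)$ and $(i,1)$ are mutually reachable, or a unit clause reaches the negation of a unit clause. Indeed, if neither happens, we can take a solution of the binary clauses and overwrite it with all literals reachable from unit clauses.

It therefore suffices to define reachability in $\mathrm{PA}[N]$. Choose a constant $\kappa\ge1$ such that every edge changes the position by at most $\Lambda=\kappa N$.

**Local paths.** Call a path *local* if it stays in some interval $[l,h]\subseteq[0,t)$ with $h-l\le11\Lambda$. We show that local reachability is Presburger-definable.

Translate $l$ to 0 and write positions as $qN+r$ with $0\le r<N$. Then $q$ is bounded by a constant. For fixed quotients and signs, the edge relation is a Boolean combination of inequalities $r'-r\le\mu N+\lambda$, with integer constants $\mu,\lambda$. Each is first-order definable in $([0,N),<)$, uniformly in $N$:

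- for $\mu=0$, it compares $r'$ with $r+\lambda$;
- for $\mu=\pm1$, it depends only on the distances of $r,r'$ from the two ends, up to a constant threshold;
- for $|\mu|\ge2$, its truth value is constant for all large $N$.

Reachability is thus definable in monadic second-order logic over this order. The free variables are the residues of $h$ and of the two endpoints. By Büchi's theorem [B], the relation is recognized by a finite automaton reading a unary word of length $N$ with three marks. Such a relation is effectively Presburger-definable.

**Free paths.** A *free* path uses the same edge rules but may visit any position in $\mathbb Z$. Free reachability is definable in $\mathrm{PA}[N]$.

To see this, regard each constituent interval $I$ of $D_{ss'}$ as an edge from $s$ to $1-s'$ in a graph on the two signs. By Parikh's theorem, the vectors $(n_I)$ counting the edges of walks between two given signs form an effectively Presburger-definable set. For such a vector, the attainable displacements are exactly the integers between $\sum n_I\min I$ and $\sum n_I\max I$.

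**Deep vertices.** Call a vertex *deep* if its position lies in $[5\Lambda,t-5\Lambda)$. We claim that if a free path leads from one deep vertex to another of the same sign, then so does a path within $[0,t)$.

First, steps of size at most $\theta$ with sum $j-i$ can be ordered so that the walk from $i$ stays within $\theta$ of the segment between $i$ and $j$. Discard zero steps, then take a positive step when at or below $j$ and a negative step when above $j$.

If $D_{00}$ or $D_{11}$ is empty, the free path never changes sign. Reordering its steps proves the claim.

Otherwise choose $e\in D_{11}$ and $f\in D_{00}$. Both sets are symmetric about 0, so for every $i$ there is a free cycle
$$(i,1)\to(i+e,0)\to(i+e+f,1)\to(i+f,0)\to(i,1).$$
Give both $(i,1)$ and $(i+e,0)$ the *coordinate* $i$. They are mutually reachable through positions within $2\Lambda$ of $i$. Consequently, the change of coordinate made by any edge can be performed from any vertex. Each such change has size at most $2\Lambda$.

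Reorder these changes as above. The coordinates of the endpoints are within $\Lambda$ of their positions. So the resulting path stays within $\Lambda+2\Lambda+2\Lambda$ of the segment between the endpoints. This proves the claim.

**Conclusion.** Given a path within $[0,t)$, cut out the part from its first deep vertex, if there is one, to its last deep vertex of the same sign. Repeat once on the rest of the path after that part. This leaves at most three pieces, none with a deep interior vertex.

These pieces are local. This is clear if $t\le11\Lambda$. Otherwise no edge jumps across the deep zone, so each piece spans at most $6\Lambda$.

Thus reachability is a composition of at most three local paths and at most two free paths between deep vertices of equal sign. By the claim, every such composition does give a path within $[0,t)$. This defines reachability in $\mathrm{PA}[N]$. ∎

## 4. Proof of Theorem 3

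### 4.1 The decidable case

By symmetry, suppose that the relations are conjunctions of literals and positive clauses. For given values of the variables, the positions forced to be 0 by negative literals form a finite union of intervals with affine endpoints. A model exists if and only if the word that is 0 exactly on this union is a model. This is a Presburger condition on the variables, so satisfiability is decidable.

### 4.2 Interval systems

An *interval system* has parameters $x_1,\dots,x_r\in\mathbb N$ and finitely many unknown infinite binary arrays. Write $A[u;t]$ for the factor of $A$ of length $t$ starting at $u$. The system is a finite conjunction of *pins* $A[u]=0$ or $A[u]=1$, and of *comparisons*
$$A[u;t]=A'[v;t]\qquad\text{or}\qquad A[u;t]\le A'[v;t].$$
Here $u,v,t$ are terms in the parameters, and $\le$ is bitwise. The system is *equational* if it does not use $\le$. It is *solvable* if some parameter values and arrays satisfy it.

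**Lemma 2.** Solvability of interval systems is undecidable. By Gambhir's theorem, this remains true for equational systems.

*Proof.* Each of the following gadgets uses a fresh array $Z$.

*Order.* The constraints $Z[u]=1$ and $Z[u;t]=Z[u+1;t]$ say that $Z$ is 1 on $[u,u+t]$. Requiring $Z$ to be 1 on $[0,f]$ and $Z[g+1]=0$ expresses $f\le g$. So linear equations are expressible.

*Remainders.* Let $h=u+t+1$. The equation $Z[0;g]=Z[h;g]$ says that the prefix of $Z$ of length $g+h$ has period $h$. Add that $Z$ is 1 on $[u,u+t]$ and that $Z[g]=0$. The result is solvable exactly when
$$g\bmod h<u.\tag{2}$$
With $u=1$, this expresses $h\mid g$.

*Squares.* We combine the classical identity $\mathrm{lcm}(p,p+1)=p^2+p$ with the Frobenius coin problem for $p$ and $p+1$. Put $p=x+2$. Require $y\ge1$, $p\mid y$ and $p+1\mid y$, so that $y=\lambda p(p+1)$ with $\lambda\ge1$. Add
$$Z[2p+1]=1,\quad Z[0;y]\le Z[p;y],\quad Z[0;y]\le Z[p+1;y],\quad Z[y]=0.$$
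These four constraints are solvable exactly when $y$ has no representation $ip+j(p+1)$ with $i,j\ge1$. Any such representation has $p+1\mid i$ and $p\mid j$, so one exists exactly when $\lambda\ge2$. The gadget therefore expresses $y=x^2+5x+6$.

Linear equations and squaring express every Diophantine equation. The first assertion follows from the undecidability of Hilbert's tenth problem [M].

For the second assertion, take a conjunction of binary word equations and length equalities. Give each word variable an array, and a parameter for its length. For each word equation, equate the lengths of its two sides and introduce an array for their common value. An occurrence of a variable in either side gives an equation between factors, and an occurrence of a letter gives a pin. The order gadget is equational, so the whole system is equational. Now apply [G]. ∎

The next lemma packs the parameters using Gödel's β-function. A reduction to two parameters in a different setting, parametric Presburger arithmetic, appears in [BGNW].

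**Lemma 3.** Every interval system can be effectively transformed into an equisolvable one with two parameters $N,n\ge1$, in which all comparisons have the same positive length term. Equational systems remain equational.

*Proof.* Choose $c\ge1$ such that every term of the system is at most $cN$ whenever all $x_i<N$. Put
$$M=cN+1,\qquad e=(4c+4)\,r!,\qquad m_i=1+ieN\quad(1\le i\le r).$$
Then $m_i\ge4M$. The $m_i$ are pairwise coprime: a common prime factor of $m_i$ and $m_j$, with $i\neq j$, would divide $(j-i)eN$ and hence $eN$, which is impossible.

We let $x_i$ stand for $n\bmod m_i$, and impose $x_i<N$ by (2), with $u=N$ and $t=(ie-1)N$. By the Chinese remainder theorem, every tuple of parameters arises in this way. It remains to remove the $x_i$ from the constraints.

For $0\le f\le M$, let $\mathrm{Sh}_f(A,A')$ mean
$$A'[j]=A[j+f]\quad\text{for all }0\le j<2M-f.$$
For $f=0$ and $f=1$, this is already an equation with terms in $N$. For $f=x_i$, it is equivalent to the existence of an array $Z$ with
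$$Z[0;n]=Z[m_i;n],\qquad Z[0;2M]=A[0;2M],\qquad Z[n;2M]=A'[0;2M].$$
Indeed, the first equation makes $Z[0;n+m_i]$ periodic, with an arbitrary first period of length $m_i$. The other two prescribe the parts $[0,2M)$ and $[x_i,x_i+2M)$ of that period. They are compatible exactly when they agree on the overlap.

Similarly, $\mathrm{Sh}_{f+g}(A,A'')$ holds exactly when some $A'$ satisfies $\mathrm{Sh}_f(A,A')$ and $\mathrm{Sh}_g(A',A'')$. So $\mathrm{Sh}_f$ is equationally expressible for every term $f$ of the system.

Using fresh arrays each time, replace a pin $A[u]=s$ by $\mathrm{Sh}_u(A,B)$ and $B[0]=s$. For a comparison $A[u;t]\bowtie A'[v;t]$, where $\bowtie$ is $=$ or $\le$, first impose
$$\mathrm{Sh}_u(A,B),\qquad C[M;M]=B[0;M],\qquad \mathrm{Sh}_t(C,D).$$
The possible values of $D[0;M]$ are then exactly $M-t$ arbitrary bits followed by $A[u;t]$. Construct $D'$ in the same way from $A'[v;t]$, and replace the comparison by $D[0;M]\bowtie D'[0;M]$. Only $N$ and $n$ now occur.

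Finally, let $\Theta$ be 1 plus the sum of all length terms in the new system. For each such term $t$, the expression $\Theta-t$ is again a term. Replace each comparison $A[u;t]\bowtie A'[v;t]$ by
$$E[\Theta-t;\Theta]=A[u;\Theta],\qquad E'[\Theta-t;\Theta]=A'[v;\Theta],\qquad E[0;\Theta]\bowtie E'[0;\Theta],$$
with fresh arrays $E,E'$. Their first $\Theta-t$ bits can be chosen equal, so solvability is unchanged. ∎

A system produced by Lemma 3 becomes a sentence with one box. Place array number $i$ at offset $i\Omega$ in a single word, where the term $\Omega$ exceeds every index used. Pins become displaced letters, and all comparisons go under one box $\Box_\Theta$.

An equality is a pair of inequalities. So the first assertion of Lemma 2 proves undecidability for $\Gamma=\{\le\}$, without using [G].

### 4.3 The general undecidable case

Let $\Gamma$ not be one-signed. We show that equality of two bits is definable by an existentially quantified conjunction of Γ-constraints and literals. Definability of equality plays a similar role in the refinement of Schaefer's theorem in [ABISV].

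Every Boolean relation is the conjunction of its prime implicates, the minimal non-tautological clauses that it implies. Take two literals $\ell_1,\ell_2$ in a prime implicate. Fix the other variables of that clause so that their literals are false, and quantify existentially all variables except those of $\ell_1,\ell_2$.

The resulting binary relation excludes the case in which both literals are false. By minimality, it includes both cases in which exactly one is true. So it is $\ell_1\vee\ell_2$ or $\ell_1\oplus\ell_2$.

Suppose that some prime implicate of a relation in $\Gamma$ has literals of both signs. Then we obtain $x\le y$ or $x=y$, and either defines equality.

Otherwise, since $\Gamma$ is not one-signed, its relations have both a positive and a negative prime implicate of length at least 2. The conjunction of the two resulting binary relations is $x\ne y$. Equality is then $\exists z\,(x\ne z\wedge z\ne y)$.

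Now apply Lemma 3 to an equational system. Replace each equation of length $\Theta$ bitwise by this definition of equality, using a fresh array for each auxiliary bit. Merge the arrays as before. The result is an equisatisfiable Γ-sentence with two variables and one box. The second assertion of Lemma 2 completes the proof. ∎
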